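\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}[1]{(\mathrm{P}_{#1})}

\title[The nonlocal dead-core free boundary]{The free boundary in the two-phase nonlocal dead-core problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

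\begin{abstract}
We prove that the zero set of a nontrivial solution of $-(-\Delta)^su=u_+^\gamma-u_-^\gamma$ is rectifiable, has locally finite $(n-1)$-dimensional measure, and is a $C^{1,\alpha}$ hypersurface near every point with a monotone blow-up, branching points included. For almost every exterior datum the remaining points form an $\cH^{n-2}$-null set. If $s\le1/2$ or $s+\gamma<1$, then generically there are none, in every dimension.
\end{abstract}


\maketitle

\section{Introduction}

This paper describes the free boundary $\Gamma(u):=\{u=0\}\cap B_1$ of solutions of the \textit{two-phase} equation
\begin{equation}\label{eq}
-(-\Delta)^su=u_+^\gamma-u_-^\gamma\quad\text{in } B_1\subset\R^n,
\end{equation}
where $n\ge2$ and $s,\gamma\in(0,1)$. The local one-phase version is the Alt--Phillips model of a reactant consumed in a catalyst \cite{AP86}. In the local two-phase version, Fotouhi and Shahgholian \cite{FS17} showed that, where the solution is close to a one-dimensional one, the phases are bounded by two tangent $C^1$ graphs.

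For \eqref{eq}, dos Prazeres, Teymurazyan and Urbano \cite{PTU25} considered \textit{branching points}, that is, zeros $x_0$ at which the derivatives of $u$ up to order one or two vanish as well. For $\gamma<1/3$, and $s>1-\gamma/2$ or $1/2<s<1-\gamma$, they obtained
$$
|u(x)|\le C|x-x_0|^\kappa,\qquad \kappa:=\frac{2s}{1-\gamma},
$$
and they pointed to the regularity of the free boundary as the next question \cite[Remark 4.2]{PTU25}. Earlier, Danielli and Ognibene \cite{DO21} had stratified the zero set for $\gamma\ge1$, where the equation is a perturbation of a linear one, and had left the range $\gamma<1$ open. Tortone \cite{T22} treated $\gamma<1$ with the opposite sign of the reaction. There the vanishing order never exceeds $\kappa$, and he bounded the dimension of the zero set by $n-1$. For the sign in \eqref{eq} higher orders have to be considered. They appear in the classification of Liu, Tian and Yang \cite{LTY26}, which is planar and corresponds to $n=1$, $s=1/2$. For $n\ge2$ we know of no earlier bound on the measure of $\Gamma(u)$, and of no result on its regularity at branching points.

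We prove three kinds of results. The first holds for all $s$ and $\gamma$ and for every solution $u\not\equiv0$. The set $\Gamma(u)$ is $(n-1)$-rectifiable, and
$$
\cH^{n-1}(\Gamma(u)\cap K)<\infty\quad\text{for every compact }K\subset B_1,
$$
with a matching bound on the Minkowski content (Theorem \ref{size}). That $\Gamma(u)$ has no interior follows from the antilocality of $(-\Delta)^s$, see \cite{GSU20}. Our estimate says that the nonlocal dead core is no larger than a hypersurface.

The second result gives conditions under which $\Gamma(u)$ is a single $C^{1,\alpha}$ hypersurface separating the phases (Theorem \ref{reg}). If $\kappa<1+2s$, which includes all $\gamma<1/3$, this holds near any branching point $x_0$ at which some limit of $r^{-\kappa}u(x_0+r\,\cdot)$ is monotone and nonconstant in some direction. If $s+\gamma<1$, no hypothesis on the limit is needed: it holds near every zero of order less than $2/\gamma$. Thus, unlike in the local problem, the free boundary does not split at these points.

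The remaining, \textit{singular}, points can fill a hyperplane (Remark \ref{example}). The third result is that this is exceptional. For all $s$ and $\gamma$, and almost every exterior datum on a monotone line, the singular set is $\cH^{n-2}$-null (Theorem \ref{ae}). Moreover, if $s\le1/2$ or $s+\gamma<1$, then for generic exterior data
$$
\text{the whole free boundary is a $C^{1,\alpha}$ hypersurface, in every dimension}
$$
(Theorem \ref{generic}). This is the analogue for \eqref{eq} of Schaeffer's conjecture on the obstacle problem. That conjecture was proved for $n\le4$ in \cite{FRS20}; see \cite{FR21,FT23,CC24} for thin and fractional obstacles.

The main difficulty is that three boundary conditions compete in the Caffarelli--Silvestre extension \cite{CS07}. If the extension is much larger than $r^\kappa$ at scale $r$, it behaves like a Neumann solution. If it is much smaller, it behaves like a Dirichlet solution, and in between it is truly nonlinear. Almgren's frequency and the Weiss energy \cite{W99} each control only part of this range. We combine them into one bounded monotone quantity, to which the method of Naber and Valtorta \cite{NV17} applies, as it does to the frequency in \cite{DMSV18,FS18}. The other recurring idea is that differences of solutions solve a Robin problem with a nonnegative potential, which may be very singular. We use this for a boundary Harnack argument, and for a transversality argument in which a singularity at a given point imposes $n+1$ conditions on the data, while the point has only $n$ coordinates.

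\smallskip

Section \ref{s2} collects preliminary material, and Section \ref{s3} contains the monotonicity formula. We estimate the size of the free boundary in Section \ref{s4} and study its regularity in Section \ref{s5}. Section \ref{s6} deals with generic data.

\section{Notation and auxiliary results}\label{s2}

\subsection{Notation}
We write $X=(x,y)\in\R^{n+1}_+$ and identify $x$ with $(x,0)$. Balls of $\R^n$ are denoted by $B_r(x)$, and open upper half-balls of $\R^{n+1}$ by $B_r^+(x)$. Directions $e$ always lie in $\R^n$. We set
$$
a:=1-2s,\quad dm:=y^a\,dX,\quad L_a:=\operatorname{div}(y^a\nabla\,\cdot\,),\quad f(t):=t_+^\gamma-t_-^\gamma,
$$
$$
\|w\|_r^2:=r^{-n-1-a}\int_{B_r^+}w^2\,dm,\qquad \sigma(d):=d(d+n-2s).
$$
The spaces $L^2$ and $H^1$ on subsets of $\R^{n+1}_+$ carry the weight $y^a$. In $B_R^+$, ``locally'' means in $B_\rho^+$ for every $\rho<R$. A test function is an $H^1$ function that vanishes near the curved part of the boundary. We use the convention $\infty\cdot0=0$.

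\subsection{The extension problem}
A solution of \eqref{eq} is a distributional solution that is continuous in $B_1$ and integrable against $(1+|x|)^{-n-2s}$. This includes the bounded viscosity solutions of \cite{PTU25}. For $0\le\lambda<\infty$, we say that $U\in H^1_{\loc}(B_R^+)$, with trace $u$, solves $\PP\lambda$ if
$$
\int\nabla U\cdot\nabla\zeta\,dm+\lambda\int f(u)\zeta\,dx=0\quad\text{for all test functions }\zeta .
$$
This means $L_aU=0$ and $\lim_{y\to0}y^aU_y=\lambda f(u)$. We say that $U$ solves $\PP\infty$ if $L_aU=0$ and $u=0$. By \cite{CS07}, the Poisson extension of a solution of \eqref{eq} solves $\PP1$ after multiplication by a fixed positive constant, which we suppress. From now on a \textit{solution} is a solution of $\PP1$. Functions with $L_aU=0$ are analytic in $\{y>0\}$. We also use the following standard facts.

\begin{enumerate}[(F1)]
\item Nonnegative subsolutions of $\PP0$ satisfy Caccioppoli's inequality and the local $L^p$--$L^\infty$ estimate for every $p>0$ \cite{FKS82}.
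\item If $L_aU=0$ and the Neumann datum $\lim y^aU_y$ is bounded, then $U$ is locally H\"older continuous. If also $s>1/2$, its trace is locally $C^{1,\beta}$ for $\beta<2s-1$, with estimates. If the datum is H\"older continuous, then $y^aU_y$ is continuous up to $y=0$. See \cite{CS14,Si07}.
\item The homogeneous solutions of $\PP0$ are polynomials even in $y$, and those of $\PP\infty$ are $y^{2s}$ times polynomials even in $y$. In both cases the polynomial is determined by its restriction to $y=0$, which can be any homogeneous polynomial. Every solution of these two problems is an orthogonal series of homogeneous ones. In particular, a solution of $\PP0$ whose trace vanishes on a ball is zero. See \cite{CSS08,STT20}.
\end{enumerate}
By (F3), the Neumann eigenvalues of the weighted half-sphere begin with $\sigma(0)$, $\sigma(1)$ repeated $n$ times, and $\sigma(2)$. The Dirichlet eigenvalues begin with $\sigma(2s)$, $\sigma(1+2s)$ repeated $n$ times, and $\sigma(2+2s)$.

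Let $\cA(B_R^+)$ be the class of $w\in H^1_{\loc}(B_R^+)$ such that $L_aw=0$ and
$$
\int\nabla w_\pm\cdot\nabla\zeta\,dm\le0\quad\text{for all test functions }\zeta\ge0 .
$$
Since $f$ is increasing, the difference $w$ of two solutions of $\PP\lambda$ belongs to $\cA$, as one sees by testing with $\zeta\min\{w_\pm/\eps,1\}$. By (F1), a sequence in $\cA$ that is bounded in $L^2_{\loc}$ is locally bounded. A subsequence then converges in $L^2_{\loc}$, weakly in $H^1_{\loc}$ and smoothly in $\{y>0\}$, to an element of $\cA$.

\begin{lemma}\label{basic}
Let $U$ solve $\PP\lambda$ in $B_1^+$, with $\lambda<\infty$. Then $\partial_eU\in\cA$ for all $e$, and
$$
\sup_{B_{1/4}^+}\big(|U|+|\nabla_xU|\big)+\sup_{B_{1/4}}\lambda|u|^\gamma\le C(n,s)\|U\|_1 .
$$
If solutions $U_k$ of $\PP{\lambda_k}$ are bounded in $L^2_{\loc}$ and $\lambda_k\to\lambda\in[0,\infty]$, then a subsequence converges to a solution $U$ of $\PP\lambda$. Moreover, $\nabla_xU_k\to\nabla_xU$ in $L^2_{\loc}$, while $u_k\to u$ and $\lambda_k|u_k|^{1+\gamma}\to\lambda|u|^{1+\gamma}$ locally uniformly.
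\end{lemma}

\begin{proof}
Let $\|U\|_1=1$. Both $U$ and its horizontal difference quotients lie in $\cA$. Hence $\partial_eU\in\cA$, and $|U|+|\nabla_xU|\le C_0$ in $B_{3/4}^+$. For $\lambda>0$ and $x_0\in B_{1/4}$, put $B:=4C_0(1+\frac n{1+a})$, define $\tau>0$ by $\lambda\tau^\gamma=2sB$, and set
$$
\Psi:=\tau+4C_0\Big(|x-x_0|^2-\frac n{1+a}y^2\Big)+By^{2s}.
$$
Then $L_a\Psi=0$ and $\lim y^a\Psi_y=2sB\le\lambda f(\Psi)$. Also $\Psi\ge C_0$ where $|X-x_0|=1/2$. Comparison with $\pm U$ gives $|u(x_0)|\le\tau$, which is the remaining bound. The convergence statements follow from these estimates.
\end{proof}

\subsection{Positivity}
Part (i) below is a familiar device from obstacle problems \cite{ACS08,CSS08}. What matters here is that it holds in all of $\cA$.

\begin{lemma}\label{pos}
There are positive constants $\ell,\eps_1,c,C$, depending only on $n$ and $s$, with the following properties.
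\begin{enumerate}[\rm(i)]
\item If $w\in\cA(B_1^+)$, $w(0,\frac12)\ge1$ and $w\ge-\eps_1$, then $w>0$ in $B_\ell^+$.
\item If $w\ge0$ and $L_aw=0$ in $B_1^+$, then $w(0,y)\ge cy^{2s}w(0,\frac12)$ for $y\le\frac12$.
\item If $0\le w\in\cA(B_1^+)$, then $w\le Cw(0,\frac12)$ in $B_{3/4}^+$.
\item If $w_k\in\cA(B_r^+)$ converge in $L^2_{\loc}$ to $w\ge0$, $w\not\equiv0$, then $w_k>0$ in $B^+_{\ell r/2}$ for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\ell\in(0,1/4)$ by $\frac n{1+a}\ell^2=\frac1{32}$.

(i) Let $x_0\in B_{1/4}$ and $\Psi:=32\eps_1(|x-x_0|^2-\frac n{1+a}y^2)$, which solves $\PP0$. On the side of the cylinder $B_{1/4}(x_0)\times(0,\ell)$ we have $\Psi\ge\eps_1$. On its top, $\Psi\ge-\eps_1$, while $w\ge\eps_1$ by Harnack's inequality if $\eps_1$ is small. So $\zeta:=(w+\Psi)_-$, extended by zero outside the cylinder, is a test function. Since $\Psi\ge0$ on $\{y=0\}$, it has the same trace as $\tilde\zeta:=\min\{\zeta,w_-\}$. Therefore
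\begin{align*}
-\int|\nabla\zeta|^2dm&=\int\nabla w\cdot\nabla\zeta\,dm=\int\nabla w\cdot\nabla\tilde\zeta\,dm\\
&=-\int\nabla w_-\cdot\nabla\tilde\zeta\,dm\ge0 .
\end{align*}
Thus $\zeta=0$, and $w(x_0,y)>0$ for $0<y<\ell$.

(ii) The function $y^{2s}(\frac1{32}-|x|^2+\frac n{3-a}y^2)$ is $L_a$-harmonic, and it is nonpositive on the side and the bottom of $B_{1/4}\times(0,\ell)$. Apply Harnack's inequality on the top, and then the maximum principle.

(iii) Harnack chains give $w\le Cy^{-C}w(0,\frac12)$ in $B_{7/8}^+$. Now use (F1) with a small $p$.

(iv) We have $w(0,r/4)>0$, and $(w_k)_-\to0$ uniformly in $B_{r/2}^+$ by (F1). So (i) applies.
\end{proof}

If $U\ge U'$ are distinct solutions of $\PP\lambda$ in $B_r^+(x_0)$, with $\lambda<\infty$, then
\begin{equation}\label{hopf}
u(x_0)>u'(x_0).
\end{equation}
Indeed, equality and (F2) would give $(U-U')(x_0,y)=o(y^{2s})$, against (ii).

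\subsection{Two results from geometric measure theory}
For a measure $\mu$ on $\R^n$, let
$$
\beta_\mu(x,t)^2:=t^{-n-1}\inf_L\int_{B_t(x)}\dist(z,L)^2\,d\mu(z),
$$
where $L$ runs over affine hyperplanes. The first result is \cite[Theorem 3.4]{NV17}, and the second is from \cite{AT15}.

\begin{theorem}\label{NV}
There are $\delta_0,C_0>0$, depending only on $n$, with the following property. Let $B_{r_j}(x_j)\subset B_2$ be disjoint and $\mu=\sum r_j^{n-1}\delta_{x_j}$. If
$$
\int_{B_r(x)}\int_0^r\beta_\mu(z,t)^2\,\frac{dt}t\,d\mu(z)\le\delta_0r^{n-1}\quad\text{whenever }B_r(x)\subset B_2,
$$
then $\mu(B_1)\le C_0$.
\end{theorem}

\begin{theorem}\label{AT}
Let $Z$ be compact, $\cH^{n-1}(Z)<\infty$ and $\mu=\cH^{n-1}|_Z$. If $\int_0^1\beta_\mu(x,t)^2\frac{dt}t<\infty$ for $\mu$-a.e.\ $x$, then $Z$ is $(n-1)$-rectifiable.
\end{theorem}

\section{A monotonicity formula}\label{s3}

Let $U\not\equiv0$ solve $\PP\lambda$. As in \cite{DMSV18}, we average the usual quantities over a range of radii. Set
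\begin{gather*}
\langle v,w\rangle_r:=\int_{B_r^+\setminus B_{r/4}^+}\frac{vw}{|X|^{n+1+a}}\,dm,\qquad H(r):=\langle U,U\rangle_r,\\
D(r):=\int_{r/4}^r\rho^{2s-n}\int_{B_\rho^+}|\nabla U|^2dm\,\frac{d\rho}\rho,\quad
T(r):=\int_{r/4}^r\rho^{2s-n}\int_{B_\rho}\lambda|u|^{1+\gamma}dx\,\frac{d\rho}\rho,
\end{gather*}
and $E:=D+\frac2{1+\gamma}T$. By analyticity, $H>0$. With $Y:=X\cdot\nabla U$, define
$$
I:=\frac{D+T}H,\quad N:=\frac EH,\quad p:=N-I,\quad \Theta:=\frac{\langle Y-IU,Y-IU\rangle_r}{H}.
$$
Then $0\le I\le N\le2I$. When the center is $x$ we write $H(x,r)$, and so on.

Now let $\lambda=1$, and put
$$
h:=r^{-\kappa}H^{1/2},\qquad W:=h^2(N-\kappa).
$$
A dot denotes $r\,d/dr$. Testing the equation with $U$ shows that the weighted spherical means of $U^2$ are nondecreasing, so that $H(r)$ is comparable to $\|U\|_r^2$, and that
$$
\dot H=2\langle U,Y\rangle_r=2(D+T).
$$
Next, $U$ minimizes the convex energy $\mathsf e(\rho):=\int_{B_\rho^+}|\nabla U|^2dm+\frac2{1+\gamma}\int_{B_\rho}|u|^{1+\gamma}dx$. Radial inner variations give, for a.e.\ $\rho$,
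$$
\rho\,\mathsf e'(\rho)=(n-2s)\mathsf e(\rho)+\frac{4s}{1+\gamma}\int_{B_\rho}|u|^{1+\gamma}+\frac2\rho\int_{\{|X|=\rho,\ y>0\}}y^aY^2 .
$$
After averaging, this reads $\dot E=2\kappa pH+2\langle Y,Y\rangle_r$. Since $\langle Y,Y\rangle_r=(\Theta+I^2)H$, we obtain
\begin{equation}\label{ode}
\dot h=(I-\kappa)h,\qquad \dot N=2\Theta-2p(I-\kappa),\qquad \dot W=2h^2\big(\Theta+(I-\kappa)^2\big).
\end{equation}
The second term of $\dot N$ has the wrong sign when $I>\kappa$. To compensate for it, let $\omega(\tau):=\min\{\tau,1/\tau\}^{1-\gamma}$ and, for $A>0$,
$$
G_A(W,h):=2\int_0^h\min\Big\{\frac{W_+}{\tau^2},A\omega(\tau)\Big\}\frac{d\tau}\tau .
$$
This function is continuous on $\R\times[0,\infty)$, and $0\le G_A\le CA\min\{1,h^{1-\gamma}\}$.

\begin{definition}
A triple $(U,x_0,r_0)$ is $M_0$-admissible if $U\in H^1(B_{r_0}^+(x_0))$ is a nontrivial solution, $u(x_0)=0$, $N(x_0,r_0)\le M_0$ and $M_0^{-1}\le h(x_0,r_0)\le M_0$.
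\end{definition}

\begin{theorem}\label{mono}
Let $(U,x_0,r_0)$ be $M_0$-admissible. There are $M$ and $A$, depending only on $n,s,\gamma,M_0$, such that $N\le M$ on $(0,r_0]$ and the bounded function $\Phi:=N+G_A(W,h)$ satisfies
\begin{equation}\label{Phi}
\Phi(r')-\Phi(r)\ge2\int_r^{r'}\Theta(\rho)\,\frac{d\rho}\rho\quad\text{for }0<r<r'\le r_0/2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $x_0=0$.

\medskip
\textsc{Step 1.} \textit{The inequality in \eqref{Phi} holds on any interval where $p\le A\omega(h)$.} The function $W$ is nondecreasing in $r$, and $G_A$ is nondecreasing in $W$. So the increment of $G_A(W,h)$ is at least the integral, in $dr/r$, of
$$
\partial_hG_A\,\dot h=2\min\{(N-\kappa)_+,A\omega(h)\}\,(I-\kappa).
$$
If $I\ge\kappa$, then $N-\kappa\ge p$ and the minimum is at least $p$. If $I<\kappa$, then $(N-\kappa)_+\le p$ and the minimum is at most $p$. In both cases $\partial_hG_A\,\dot h\ge2p(I-\kappa)$, and we add the formula for $\dot N$.

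\medskip
\textsc{Step 2.} \textit{There is $b=b(n,s,\gamma)\ge1$ such that, if $M\ge2$ and $N\le M$ on $[r,e^{1/M}r]$, then $p(r)\le M^b\omega(h(r))$.} Indeed, $H(e^{1/M}r)\le e^2H(r)$. Lemma \ref{basic}, applied in half-balls of radius $r/M$, gives
$$
|u|\le M^CH(r)^{1/2}\quad\text{and}\quad|u|^\gamma\le M^Cr^{-2s}H(r)^{1/2}\quad\text{in }B_r .
$$
Since $p\le Cr^{2s}H^{-1}\sup_{B_r}|u|^{1+\gamma}$, the first bound yields $p\le M^bh^{\gamma-1}$ and the second yields $p\le M^bh^{(1-\gamma)/\gamma}$.

\medskip
\textsc{Step 3.} \textit{Let $\eps:=(1-\gamma)/(2b)$. There is $h_0\in(0,1)$ such that, if $h(r_1)\le h_0$ and $N(r_1)\le h(r_1)^{-\eps}$, then $N\le M_1:=4h(r_1)^{-\eps}$ on $(0,r_1]$.} By \eqref{ode},
\begin{equation}\label{riccati}
\dot N\ge-2pI\ge-N^2/2 .
\end{equation}
Hence $N\le M_1/3$ on $[r_2,r_1]$, where $r_2:=e^{-1/M_1}r_1$. Also $h(r_2)\le e^\kappa h(r_1)$. Suppose that $r<r_2$ and $N\le M_1$ on $[r,r_1]$. By Steps 1 and 2 with $A=M_1^b$,
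$$
N(r)\le N(r_2)+CM_1^bh(r_2)^{1-\gamma}\le\frac{M_1}3+Ch_0^{(1-\gamma)/2}<M_1
$$
if $h_0$ is small. The claim follows by continuity.

\medskip
\textsc{Step 4.} Decrease $h_0$ so that $h_0<1/M_0$ and $h_0^{-\eps}\ge4\kappa+8/\eps$. Since $W\le M_0^3$,
\begin{equation}\label{crude}
N\le\kappa+M_0^3h^{-2}.
\end{equation}
If $h>h_0$ on $(0,r_0]$, this bounds $N$. Otherwise, let $r_*$ be the largest radius with $h(r_*)=h_0$. Wherever $h\le h_0$ and $N>h^{-\eps}$, we have $I-\kappa\ge h^{-\eps}/4$, that is, $(h^\eps)^{\displaystyle\cdot}\ge\eps/4$. As $h$ stays positive, some $r_1\in[r_*/e,r_*]$ satisfies the hypotheses of Step 3.

We claim that $H(r_*/e)\ge cH(r_*)$, with $c=c(n,s,\gamma,M_0)>0$. By \eqref{crude} and \eqref{riccati}, $H(\theta r_*)\ge e^{-4}H(r_*)$ for some $\theta<1$ with the same dependence. If the claim failed, rescaling and compactness in $\cA$ would give an $L_a$-harmonic function in $B_1^+$ with $H(\theta)>0=H(1/e)$. This contradicts analyticity.

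Thus $h\ge c^{1/2}h_0$ on $[r_1,r_0]$. Now \eqref{crude} bounds $N$ on $[r_1,r_0]$, and Step 3 bounds it on $(0,r_1]$. Let $M\ge2$ be the resulting bound. Steps 1 and 2 give \eqref{Phi} with $A=M^b$.
\end{proof}

Let $(U_k,x_k,r_0)$ be $M_0$-admissible and $r_k\to0$. The functions
\begin{equation}\label{resc}
\tilde U_k(X):=H(x_k,r_k)^{-1/2}\,U_k(x_k+r_kX)
\end{equation}
solve $\PP{\lambda_k}$ with $\lambda_k=h(x_k,r_k)^{\gamma-1}$, and are bounded in $L^2_{\loc}$ because $I\le M$. By Lemma \ref{basic}, along a subsequence they converge to an entire solution $U_\infty$ of $\PP\lambda$, $\lambda\in[0,\infty]$, with $H(1)=1$. The quantities $H$, $I$ and $N$ converge as well, for converging centers. We call $U_\infty$ a \textit{limit}, and a \textit{blow-up} if $U_k$ and $x_k$ do not depend on $k$.

\begin{lemma}\label{limits}
Every limit has the following properties.
\begin{enumerate}[\rm(i)]
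\item $U_\infty$ changes sign in every $B_r^+$, and is not of the form $e^{\xi\cdot x}\varphi(y)$.
\item If $(z_k-x_k)/r_k\to z$ and $\int_{r_k/2}^{r_k}\Theta(z_k,\rho)\frac{d\rho}\rho\to0$, then $U_\infty$ is homogeneous about $z$. In particular, blow-ups are homogeneous.
\item If $\lambda=0$, then $W(x_k,r_k)<0$ for large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\pm U_\infty\ge0$ near the origin, then $\pm\tilde U_k>0$ in a half-ball by Lemma \ref{pos}(iv). This contradicts \eqref{hopf}, since $\tilde u_k(0)=0$. If $U_\infty=e^{\xi\cdot x}\varphi(y)$, then $(y^a\varphi')'+|\xi|^2y^a\varphi=0$. This Sturm--Liouville equation is regular at $0$, since $y^{\pm a}$ are integrable. So $\varphi$ has one sign near $0$, which we have just excluded.

(ii) By Fatou's lemma, $(X-z)\cdot\nabla U_\infty=dU_\infty$ on some half-annulus, for a constant $d$. By analyticity this holds everywhere. For blow-ups, use \eqref{Phi}.

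(iii) Here $h_k:=h(x_k,r_k)\to\infty$, and $h$ is comparable to $h_k$ on $[r_k,2r_k]$. By (F3), $u_\infty$ vanishes on no ball, so $p\ge ch_k^{\gamma-1}$ on this interval. If $W(r_k)\ge0$, then $0\le N-\kappa\le Ch_k^{-2}$ there, and hence $|I-\kappa|\ge ch_k^{\gamma-1}/2$. By \eqref{ode}, $W(2r_k)\ge c'h_k^{2\gamma}$. This contradicts $W\le M_0^3$ for large $k$.
\end{proof}

\section{Size of the free boundary}\label{s4}

If $u\not\equiv0$ in $\R^n$, then its extension is nontrivial in $B_1^+$. So the next result applies to every nontrivial solution of \eqref{eq}.

\begin{theorem}\label{size}
Let $s,\gamma\in(0,1)$ and let $U\not\equiv0$ be a solution in $B_1^+$. Let $K\subset B_1$ be compact and $Z:=\Gamma(u)\cap K$. There is $C$, depending on $U$ and $K$, such that for all $0<\rho\le R\le1$ and $x\in\R^n$, the set $Z\cap B_R(x)$ is covered by $C(R/\rho)^{n-1}$ balls of radius $\rho$. In particular,
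$$
\cH^{n-1}(Z\cap B_R(x))\le CR^{n-1},\qquad\big|\{\dist(\cdot,Z)<\rho\}\big|\le C\rho .
$$
Moreover, $\Gamma(u)$ is $(n-1)$-rectifiable.
\end{theorem}

\begin{proof}
Let $r_0:=\dist(K,\partial B_1)/2$. By continuity, the triples $(U,x,r_0)$ with $x\in Z$ are $M_0$-admissible for a common $M_0$. We define $\Phi(x,r)$ with a common $A$.

\medskip
\textsc{Step 1.} \textit{There is $\bar r\in(0,r_0/8)$ such that, for $x_0\in Z$ and $r\le\bar r$, some hyperplane $L$ satisfies}
\begin{equation}\label{plane}
\dist(x,L)^2\le Cr^2\,\Theta(x,4r)\quad\text{for all }x\in Z\cap B_r(x_0).
\end{equation}
Let $\tilde U$ be the rescaling \eqref{resc} at $(x_0,r)$, and let $Q\subset\R^{n+1}_+$ be the unit ball centered at $(0,2)$. If $\bar r$ is small, some $\partial_{x_j}\tilde U$ has distance at least $c>0$ from the line $\R\tilde U$ in $L^2(Q)$. Otherwise a limit would satisfy $\nabla_xU_\infty=\xi U_\infty$ in $Q$, hence everywhere, against Lemma \ref{limits}(i). So there is a unit vector $\psi\in L^2(Q)$, orthogonal to $\tilde U$, such that $\nu:=\int_Q\psi\nabla_x\tilde U\,dm$ has length at least $c$. Let $t_0:=\int_Q\psi\,X\cdot\nabla\tilde U\,dm$. For $x=x_0+rz$ with $|z|<1$,
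$$
t_0-z\cdot\nu=\int_Q\psi\,\big[(X-z)\cdot\nabla\tilde U-I(x,4r)\tilde U\big]\,dm .
$$
We have $Q\subset\{1<|X-z|<4\}$ and $H(x,4r)\le CH(x_0,r)$. So the right-hand side is at most $C\Theta(x,4r)^{1/2}$ in absolute value, which is \eqref{plane}.

\medskip
\textsc{Step 2.} \textit{There are $\eps>0$ and $C_1=C_1(n)$ with the following property. Let $R\le\bar r$, and let $B_{r_j}(x_j)$ be finitely many disjoint balls with $x_j\in Z$, $r_j\le R$ and $\Phi(x_j,R)-\Phi(x_j,r_j)\le\eps$. Then $\mu:=\sum r_j^{n-1}\delta_{x_j}$ gives mass at most $C_1R^{n-1}$ to every ball of radius $R$.}

Let $\mu_t$ be the part of $\mu$ with $r_j\le t$. We prove by upward induction on $\rho\in\{2^{-l}R:l\ge4\}$ that $\mu_\rho(B_\rho(z))\le C_0\rho^{n-1}$ for all $z$. For small $\rho$ we have $\mu_\rho=0$. Assume the bound for the dyadic radii below $\rho$. Then
\begin{equation}\label{rough}
\mu_t(B_t(z))\le C_1t^{n-1}\quad\text{for all }z\text{ and all }t\le16\rho .
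\end{equation}
To see this, cover $B_t(z)$ by balls of a dyadic radius $\rho'\in[t/64,t/32]$, and note that it contains at most $C(n)$ centers with $\rho'<r_j\le t$.

If $B_t(x_i)$ contains no other center, then $\beta_\mu(x_i,t)=0$. If it does, then by disjointness all the centers in it, including $x_i$, have $r_j\le2t$. Hence, for $r\le2\rho$, \eqref{plane}, Fubini's theorem and \eqref{rough} give
\begin{align*}
\int_{B_r(x)}\int_0^r\beta_\mu^2\,\frac{dt}t\,d\mu
&\le C\int_0^r\int_{B_{2r}(x)}\Theta(z,4t)\,\frac{\mu_{2t}(B_t(z))}{t^{n-1}}\,d\mu_{2t}(z)\,\frac{dt}t\\
&\le CC_1\sum_{x_j\in B_{2r}(x),\ r_j\le2r}r_j^{n-1}\int_{2r_j}^{4r}\Theta(x_j,t)\,\frac{dt}t .
\end{align*}
By \eqref{Phi} and \eqref{rough}, this is at most $CC_1^2\eps r^{n-1}$. For small $\eps$ we may apply Theorem \ref{NV}, rescaled, to the restriction of $\mu_\rho$ to any ball of radius $\rho$. This closes the induction, and \eqref{rough} with $t=R$ is the claim.

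\medskip
\textsc{Step 3.} \textit{For each $\tau\in(0,1)$ there is $\eta\in(0,\bar r)$ with the following property. If $x\in Z$, $r\le\eta$ and $\Phi(x,r)\le\Lambda-\eps$, then}
$$
F:=\{z\in Z\cap B_{5r}(x):\ \Lambda-\eta\le\Phi(z,r/2)\le\Phi(z,r)\le\Lambda\}
$$
\textit{lies within distance $\tau r$ of an affine subspace of dimension $n-2$.}

Otherwise there are counterexamples $x_k,r_k,\Lambda_k$ with $\eta_k\to0$. We can pick $z_k^1,\dots,z_k^n\in F$, each at distance at least $\tau r_k$ from the affine span of its predecessors. By \eqref{Phi} and Lemma \ref{limits}(ii), a limit $U_\infty$ is homogeneous about $n$ points $z^i$ that span a hyperplane $L$. If $d_i$ are the degrees, then
$$
(z^i-z^1)\cdot\nabla_xU_\infty=(d_1-d_i)U_\infty .
$$
The two sides have different degrees about $z^1$, so both vanish. Thus $U_\infty=\rho^{d_1}\varphi(\theta)$ in polar coordinates around $L$. Here $\varphi$ solves a regular Sturm--Liouville equation on $(0,\pi)$ with weight $\sin^a\theta$, so it has one sign near each endpoint. By Lemma \ref{limits}(i), $0\in L$.

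Since $U_\infty$ is invariant along $L$, it follows that
$$
N(x_k,r_k)-N(z_k^1,r_k)\to0,\qquad h(z_k^1,r_k)/h(x_k,r_k)\to1 .
$$
Hence $\Phi(x_k,r_k)-\Phi(z_k^1,r_k)\to0$. For $\lambda>0$ this follows from the continuity of $G_A$. For $\lambda=0$ it follows from Lemma \ref{limits}(iii), which gives $\Phi=N$ at both points. But this difference is at most $\eta_k-\eps$, a contradiction.

\medskip
\textsc{Step 4.} Fix $\rho\le\eta$. Consider all $R\in[\rho,\eta]$ and all sets $S\subset Z$ that lie in a ball of radius $R$ and satisfy $\Phi(\cdot,R)\le\Lambda$ on $S$. Let $\mathcal N(\Lambda)$ be the least number such that each such $S$ is covered by at most $\mathcal N(\Lambda)(R/\rho)^{n-1}$ balls of radius $\rho$. It is finite, and it is zero for $\Lambda<0$.

For $x\in S$, let $r_x$ be the largest $r\in[\rho,R]$ with $\Phi(x,r)\le\Lambda-\eps$, and let $r_x:=\rho$ if there is none. In all cases $\Phi(x,R)-\Phi(x,r_x)\le\eps$. By Vitali's lemma and Step 2, $S$ is covered by balls $B_{5r_j}(x_j)$, $r_j=r_{x_j}$, with $\sum r_j^{n-1}\le C_1R^{n-1}$.

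If $r_j=\rho$, then $C(n)$ balls of radius $\rho$ cover $B_{5r_j}(x_j)$. If $r_j>\rho$, Step 3 splits $S\cap B_{5r_j}(x_j)$ into two parts. The part in $F$ is covered by $C(n)\tau^{2-n}$ balls of radius $\tau r_j$, and $\Phi(\cdot,\tau r_j)\le\Lambda$ on it. The rest is covered by $C(n)$ balls of radius $r_j/2$, and $\Phi(\cdot,r_j/2)\le\Lambda-\eta$ on it. Any of these balls with radius below $\rho$ is counted as one ball of radius $\rho$. Summing over $j$,
$$
\mathcal N(\Lambda)\le C_2(n)\big(\tau^{2-n}+\tau\mathcal N(\Lambda)+\mathcal N(\Lambda-\eta)\big).
$$
We fix $\tau=1/(2C_2)$ and absorb the middle term. Since $\Phi$ is bounded, finitely many iterations bound $\mathcal N(\sup\Phi)$ independently of $\rho$. This proves the covering estimate for $R\le\eta$, and hence for $R\le1$.

\medskip
\textsc{Step 5.} Let $\mu:=\cH^{n-1}|_Z$, so that $\mu(B_t(x))\le Ct^{n-1}$. By \eqref{plane}, Fubini's theorem and \eqref{Phi},
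$$
\int\!\!\int_0^{\bar r}\beta_\mu(x,t)^2\,\frac{dt}t\,d\mu(x)\le C\int\!\!\int_0^{\bar r}\Theta(z,4t)\,\frac{dt}t\,d\mu(z)<\infty .
$$
Theorem \ref{AT} shows that $Z$ is rectifiable.
\end{proof}

The next statement follows at once, using Federer's criterion for finite perimeter.

\begin{corollary}
If $u\not\equiv0$ solves \eqref{eq}, then $\Gamma(u)=\partial\{u\ne0\}\cap B_1$, and both phases $\{\pm u>0\}$ have locally finite perimeter in $B_1$.
\end{corollary}

\section{Regularity of the free boundary at branching points}\label{s5}

\begin{definition}
A point $x_0\in\Gamma(u)$ is regular if $\partial_eU>0$ in $B_r^+(x_0)$ for some $e$ and some $r>0$. The other points of $\Gamma(u)$ are singular, and form the relatively closed set $\Sing(u)$.
\end{definition}

The next lemma shows, in particular, that one monotone blow-up makes a point regular.

\begin{lemma}\label{cones}
Let $U_\infty$ be a limit taken along singular points $x_k$, and assume that it is homogeneous of degree $d$ about the origin. Then $\nabla_xU_\infty\not\equiv0$, and every $\partial_eU_\infty\not\equiv0$ changes sign. Moreover $d\ge2$, with $d=\kappa$ if $0<\lambda<\infty$, and $d\ge2+2s$ if $\lambda=\infty$.
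\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{limits}(i), and the second from Lemma \ref{pos}(iv) applied to $\pm\partial_e\tilde U_k$. Let $\partial_eU_\infty=|X|^{d-1}\varphi\not\equiv0$. This function lies in $\cA$. So it is locally bounded, $d\ge1$, and on the half-sphere
\begin{equation}\label{rayleigh}
\int y^a|\nabla\varphi_\pm|^2\le\sigma(d-1)\int y^a\varphi_\pm^2 .
\end{equation}
As $\varphi_+$ and $\varphi_-$ are both nonzero, the min-max principle gives $\sigma(d-1)\ge\sigma(1)$. If $\lambda=\infty$ they have zero trace, and $\sigma(d-1)\ge\sigma(1+2s)$. If $0<\lambda<\infty$, then $u_\infty\not\equiv0$ by (F3), and the boundary condition forces $d-2s=\gamma d$.
\end{proof}

\begin{corollary}\label{types}
At a singular point $\liminf_{r\to0}I\ge2$, and one of the following holds:
\begin{enumerate}[\rm(I)]
\item $h(r)\to0$ and $\liminf_{r\to0}I\ge2+2s$;
\item $\liminf_{r\to0}h>0$ and $\kappa\ge2$.
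\end{enumerate}
\end{corollary}

\begin{proof}
The cluster values of $I$ are degrees of blow-ups, which gives the bounds on $I$. If $\kappa<2$, then $h\to0$ by \eqref{ode}. It remains to exclude $0=\liminf h<\limsup h$. In that case $W(0+)=0$, since $W$ is monotone and $|W|\le Ch^2$. But $h$ also has a cluster value $\bar h\in(0,\infty)$. A corresponding blow-up has $I=\kappa$ and $p>0$, so $W(0+)=\bar h^2p>0$.
\end{proof}

\begin{theorem}\label{reg}
Let $u\not\equiv0$ solve \eqref{eq}. There is $\alpha=\alpha(n,s)>0$ such that, near each regular point, $\Gamma(u)$ is a $C^{1,\alpha}$ graph with $u>0$ on one side and $u<0$ on the other. A point $x_0\in\Gamma(u)$ is regular in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $\limsup_{x\to x_0}|u(x)|/|x-x_0|^\beta>0$ for some $\beta<2$.
\item $s+\gamma<1$, and the same holds for some $\beta<2/\gamma$.
\item $\kappa<1+2s$, and for some $r_k\to0$ the functions $r_k^{-\kappa}u(x_0+r_k\,\cdot)$ converge locally uniformly to a function $u_0$ with $\partial_eu_0\ge0$, $\partial_eu_0\not\equiv0$, for some $e$.
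\end{enumerate}
\end{theorem}

\begin{proof}
\textsc{Step 1.} Let $w_0:=\partial_{x_n}U>0$ near $x_0$, let $w:=\partial_{x_j}U$ and $\xi:=w/w_0$. We show that $\xi$ is H\"older continuous up to $y=0$, following the scheme of \cite{DS20}. All linear combinations of $w$ and $w_0$ lie in $\cA$. Lemma \ref{pos}(iv), applied to $w_0\pm w/k$, shows that $\xi$ is bounded near $x_0$.

Take a small half-ball centered near $x_0$ and rescale it to $B_1^+$. If $\xi$ is not constant, then after replacing $w$ by a combination of $w$ and $w_0$ we may assume
$$
\inf_{B_1^+}\xi=0,\quad\sup_{B_1^+}\xi=1,\quad\xi(0,\tfrac12)\ge\tfrac12,\quad w_0(0,\tfrac12)=1 .
$$
By Harnack's inequality $w(0,\frac38)\ge c$, and by Lemma \ref{pos}(iii) $w_0\le C$ in $B_{3/4}^+$. So Lemma \ref{pos}(i) applies in $B_{3/4}^+$ to a multiple of $w-c'w_0$, for some $c'=c'(n,s)>0$. It gives $\xi\ge c'$ in $B^+_{3\ell/4}$. By iteration, the oscillation of $\xi$ in $B_r^+(x)$ is $O(r^\alpha)$, uniformly for $x$ near $x_0$. Interior estimates then give $|\nabla\xi|\le Cy^{\alpha-1}$, and so $\xi\in C^\alpha$.

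\medskip
\textsc{Step 2.} Since $|\nabla_xU|\le Cw_0$, the function $u$ is nondecreasing near $x_0$ along an open cone of directions around $e_n$. If two zeros differed by a vector in this cone, $u$ would vanish on an open set, against Theorem \ref{size}. So, in a small cylinder around $x_0$, $u$ is positive on the top, is negative on the bottom, and has exactly one zero $x_n=\varphi_0(x')$ on each vertical segment. The same holds for $U(\cdot,y)$ with $y>0$ small, and the corresponding graphs $\varphi_y$ converge to $\varphi_0$. We have $\partial_j\varphi_y=-\xi(x',\varphi_y,y)$. Letting $y\to0$, we obtain $\varphi_0\in C^{1,\alpha}$.

\medskip
\textsc{Step 3.} Let $x_0=0$ be singular. By Corollary \ref{types}, $\|U\|_r=O(r^\beta)$ for all $\beta<2$, so (i) fails by Lemma \ref{basic}. If $s+\gamma<1$, that is, $\kappa<2$, then we are in case (I). Hence $\sup_{B_r}|u|^\gamma\le Cr^{-2s}\|U\|_{4r}=O(r^\beta)$ for all $\beta<2$, and (ii) fails.

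Suppose that (iii) holds, and pass to a blow-up along $r_k$. We have $r_k^{-\kappa}u(r_k\,\cdot)=h(r_k)\tilde u_k$. If $\lambda=\infty$, this tends to zero. If $\lambda=0$, it diverges, because $u_\infty\not\equiv0$. So $0<\lambda<\infty$, $d=\kappa$, and $u_\infty$ is a positive multiple of $u_0$. By Lemma \ref{cones}, $(\partial_eU_\infty)_-$ is nonzero, and it has zero trace. Now \eqref{rayleigh} gives $\kappa-1\ge2s$, a contradiction.
\end{proof}

\begin{remark}\label{example}
The model for (iii) is $u_0=c\,|x_n|^{\kappa-1}x_n$, with $c>0$. Some condition is needed, since $\Sing(u)$ can have dimension $n-1$. In one variable, take even, linearly independent exterior data $g,\phi$ with $|g|\le\phi$. By comparison and continuity, for some $t\in[-1,1]$ the even solution with datum $g+t\phi$ vanishes at $0$. As a function of $x_n$ it solves \eqref{eq}. It has the same sign on both sides of $\{x_n=0\}$, so all points of this hyperplane are singular.
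\end{remark}

\section{Generic regularity}\label{s6}

Let $\cX$ be the separable Banach space of continuous functions on $\R^n\setminus B_1$ that vanish at infinity. For $g\in\cX$, equation \eqref{eq} has a unique continuous solution $u_g$ equal to $g$ outside $B_1$, and the comparison principle holds (see \cite{BCI08} and \cite[Section 2.2]{PTU25}). Thus the extension $U_g$ is nondecreasing in $g$, and
\begin{equation}\label{lip}
\|U_g-U_{g'}\|_{L^\infty}\le\|g-g'\|_{\cX}.
\end{equation}
In particular, $M_0$ can be chosen uniformly when $(g,x)$ ranges over a compact subset of $(\cX\setminus\{0\})\times B_1$.

\subsection{Monotone families}
Here we follow the strategy of \cite{FRS20}, which combines a separation estimate with dimension reduction for the whole family. The separation is obtained by an iteration that needs no classification of blow-ups.

\begin{theorem}\label{ae}
Let $s,\gamma\in(0,1)$ and $g,\phi\in\cX$, with $\phi\ge0$ and $\phi\not\equiv0$. Then
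$$
\cH^{n-2}\big(\Sing(u_{g+t\phi})\big)=0\quad\text{for a.e. }t\in\R .
$$
In particular, if $n=2$, the free boundary has no singular points for a.e.\ $t$.
\end{theorem}

\begin{proof}
Write $U^t:=U_{g+t\phi}$. Fix a compact set $K\subset B_1$ and a compact interval $J$ on which $g+t\phi\ne0$. The sets $\Gamma(u^t)$ are disjoint by \eqref{hopf}. Let $S$ be the set of $x\in K$ that are singular for some $t=t(x)\in J$.

\medskip
\textsc{Step 1.} \textit{For every $x_0\in S$ there are $C,\beta>0$ such that}
\begin{equation}\label{clean}
|t(x)-t(x_0)|\le C|x-x_0|^{1+\beta}\quad\text{for all }x\in S .
\end{equation}
Let $x_0=0$, $U:=U^{t(0)}$ and $U':=U^{t(0)+\tau}$. We treat $\tau>0$, the other case being symmetric. Say that $[r,b]$ holds if $U'\ge U(\cdot+z)$ in $B_r^+$ for all $z\in\R^n$ with $|z|\le b$. We claim that, for some $c\in(0,1)$ independent of $\tau$,
\begin{equation}\label{improve}
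[r,b]\ \text{ implies }\ [\ell r,(1+c)b]\qquad\text{if }r\le c\text{ and }0<b\le cr .
\end{equation}
If not, there are counterexamples with $r_k\to0$, $b_k/r_k\to0$ and $z_k/b_k\to e$, $|e|\le1$, for which
$$
w_k(X):=\frac{r_k}{b_kH(r_k)^{1/2}}\big(U'_k(r_kX)-U(r_kX+z_k)\big)\in\cA(B_1^+)
$$
is negative somewhere in $B_\ell^+$. By $[r_k,b_k]$, for every $|e'|\le1$ we have
$$
w_k\ge\frac{r_k}{b_k}\Big(\tilde U_k\Big(\cdot+\frac{b_k}{r_k}e'\Big)-\tilde U_k\Big(\cdot+\frac{z_k}{r_k}\Big)\Big)\quad\text{in }B_1^+ .
$$
Taking $e'=e$ and using Lemma \ref{basic}, we get $w_k\ge-o(1)$. For general $e'$, the right-hand side tends to $(e'-e)\cdot\nabla_xU_\infty$. By Lemma \ref{cones} we can choose $e'$ so that this is positive somewhere in $B_1^+$. Harnack's inequality gives $\liminf w_k(0,\frac12)>0$. Then $w_k>0$ in $B_\ell^+$ by Lemma \ref{pos}(i). This contradiction proves \eqref{improve}.

Fix a small $\rho_0\le c$. By the Poisson formula, $(U'-U)(0,\frac{\rho_0}{2\ell})\ge c'\tau$. Also $U'\ge U$, and $U$ is Lipschitz in $x$. So Lemma \ref{pos}(i) gives $[\rho_0,c_0\tau]$ for some $c_0>0$ and all $\tau\le|J|$. By \eqref{improve}, $[\rho_j,b_j]$ holds for all $j$, where
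$$
\rho_j:=\ell^j\rho_0,\qquad b_j:=\min\{(1+c)^jc_0\tau,\ c\rho_j\}.
$$
Let $u'(x)=0$ and $c\rho_{j+1}\le|x|<c\rho_j$. Suppose that $|x|<b_j$. Then \eqref{hopf} forces $U'\equiv U(\cdot-x)$, and $[\rho_j,b_j]$, used for $z$ near $-x$, gives $\nabla_xU\equiv0$. This is impossible by Lemma \ref{cones}. Hence $(1+c)^jc_0\tau\le|x|$. This gives \eqref{clean} for $|x|<c\rho_0$, and for larger $|x|$ it is trivial.

\medskip
\textsc{Step 2.} \textit{The Hausdorff dimension of $S$ is at most $n-1$.} Let $S(\eta,r)$ be the set of $x\in S$ with $\int_0^r\Theta(x,\rho)\frac{d\rho}\rho\le\eta$, where $\Theta$ is computed for $U^{t(x)}$. We claim that for every $\eps>0$ there is $\eta>0$ such that, for $r\le\eta$ and $x\in S(\eta,r)$, the set $S(\eta,r)\cap B_r(x)$ lies within distance $\eps r$ of a hyperplane.

Otherwise, take counterexamples $x_k,r_k$ with $\eta_k\to0$, and a limit $U_\infty$, which is homogeneous. The directions $z$ with $\partial_zU_\infty\equiv0$ lie in a hyperplane. So there are $x_k'\in S(\eta_k,r_k)$ with $(x_k'-x_k)/r_k\to z$ and $\partial_zU_\infty\not\equiv0$. Let $U_\infty'$ be a limit of $U^{t(x_k')}$ at $(x_k',r_k)$. Both limits are homogeneous of degree at least $2$. The solutions are ordered. Dividing them by the larger of the two normalizing factors, we find that
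$$
w:=c'U_\infty'(\cdot-z)-cU_\infty
$$
has one sign, for some $c,c'\ge0$ with $\max\{c,c'\}=1$. By Lemma \ref{pos}(ii) and Harnack's inequality, $w(RX)=O(R^{2s})=o(R^2)$ as $R\to\infty$, for each $X\in\R^{n+1}_+$. The terms of highest degree must therefore cancel, so $c'U_\infty'=cU_\infty$ and $c>0$. If $d$ is the common degree, then $R^{1-d}w(RX)\to-c\,\partial_zU_\infty(X)$. Thus $\partial_zU_\infty$ has one sign, contradicting Lemma \ref{cones}.

The sets $S(\eta,r)$ increase to $S$ as $r\downarrow0$. By the claim, the part of $S(\eta,r)$ in a ball of radius $\rho\le r$ centered on it is covered by $C(n)\eps^{1-n}$ such balls of radius $\eps\rho$. So $\dim S\le n-1+C/|\log\eps|$ for every small $\eps$.

\medskip
\textsc{Step 3.} Let $S_j$ be the set of $x_0\in S$ at which \eqref{clean} holds with $C=j$ and $\beta=1/j$. Then $S=\bigcup_jS_j$. By Step 2, $S_j$ can be covered by balls centered on it, with radii $\rho_i$ such that $\sum\rho_i^{n-1+1/j}$ is as small as we wish. The $i$-th ball meets $S\cap\Sing(u^t)$ only for $t$ in an interval of length $2j\rho_i^{1+1/j}$. Hence
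$$
\int_J^*\cH^{n-2}_\infty\big(S_j\cap\Sing(u^t)\big)\,dt\le Cj\sum_i\rho_i^{n-2}\rho_i^{1+1/j},
$$
and the upper integral on the left is zero.
\end{proof}

\subsection{Singular potentials}
For a measurable $V:B_R\to[0,\infty]$, set
$$
\q_V(w,\zeta):=\int\nabla w\cdot\nabla\zeta\,dm+\int_{B_R}Vw\zeta\,dx .
$$
We call $w\in H^1_{\loc}(B_R^+)$ a \textit{$V$-solution} if $Vw^2\in L^1_{\loc}$ and $\q_V(w,\zeta)=0$ for all test functions with $\q_V(\zeta,\zeta)<\infty$. Let
$$
f[t,t']:=\frac{f(t)-f(t')}{t-t'},\qquad f[t,t]:=f'(t),\qquad f[0,0]:=\infty .
$$
This function is continuous away from the origin, homogeneous of degree $\gamma-1$, and comparable to $(|t|+|t'|)^{\gamma-1}$. The difference of two solutions $U,U'$ is an $f[u,u']$-solution.

We say that $V_k\to V$ \textit{without concentration} in $B_R$ if $V_k\to V$ a.e.\ and the following holds. Let $\zeta\in H^1(\R^{n+1}_+)$ have bounded support, with trace compactly supported in $B_R$ and $\q_V(\zeta,\zeta)<\infty$. Then $\zeta$ is the $\q_V$-limit of functions $\zeta'$ such that
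\begin{equation}\label{good}
|\zeta'|\le|\zeta|,\qquad\int V_k\zeta'^2\,dx\to\int V\zeta'^2\,dx .
\end{equation}

\begin{lemma}\label{stab}
The convergence is without concentration in each of the following cases.
\begin{enumerate}[\rm(a)]
\item $V_k\to V\equiv\infty$ a.e.
\item $s\le1/2$, and $V_k\to V$ locally uniformly, with $V$ locally bounded, off a relatively closed set $Z$ such that $|\{\dist(\cdot,Z\cap K)<\rho\}|=O(\rho)$ for every compact $K$.
\item $s>1/2$, $\kappa<2$, $V_k=f[u_k,u_k']$ and $V=f[u,u]$, where the solutions $U_k$ and $U_k'$ converge in $L^2_{\loc}$ to $U\not\equiv0$.
\end{enumerate}
If $V_k\to V$ without concentration, then $L^2_{\loc}$ limits of $V_k$-solutions are $V$-solutions. Conversely, for $\rho<R$, every $V$-solution in $B_R^+$ is the limit in $L^2(B_\rho^+)$ of $V_k$-solutions in $B_\rho^+$.
\end{lemma}

\begin{proof}
In case (a), $\zeta$ has zero trace and we take $\zeta'=\zeta$. In the other cases we may assume, by truncation, that $\zeta$ is bounded. Let $K$ be the support of its trace.

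In case (b) we have $a\ge0$, so the $\rho$-neighborhood of $Z\cap K$ in $\R^{n+1}_+$ has $m$-measure $O(\rho^2)$. Logarithmic cutoffs $\chi$ that vanish near $Z\cap K$ therefore have Dirichlet energy tending to zero. We take $\zeta'=\chi\zeta$.

In case (c), let $Z:=K\cap\{u=|\nabla u|=0\}$. We claim that $h(x,r)$ is bounded for $x\in Z$ and small $r$. Otherwise there is a limit with $\lambda=0$, and $u_\infty(0)=|\nabla u_\infty(0)|=0$ by (F2). By (F3), $U_\infty$ has $I\ge2>\kappa$, which contradicts Lemma \ref{limits}(iii). Hence, with $\varrho(x):=\dist(x,Z)$, we have $|u|\le C\varrho^\kappa$ and $V\ge c\varrho^{-2s}$ near $Z$. Integrating along vertical segments,
$$
\eps^{-2}\int_{\{\varrho<\eps,\ y<\eps\}}\zeta^2\,dm\le C\int_{\{\varrho<\eps\}}V\zeta^2\,dx+C\int_{\{y<\eps\}}|\nabla\zeta|^2\,dm .
$$
The right-hand side tends to zero with $\eps$. So $\chi_\eps\zeta\to\zeta$ in $\q_V$, where $\chi_\eps$ is a standard cutoff at scale $\eps$ that vanishes near $Z$. On the support of the trace of $\chi_\eps\zeta$ we have $|u|+|\nabla u|>0$, and $u_k\to u$ in $C^1$. Thus $V_k\le C|u_k|^{\gamma-1}$ is uniformly integrable there, and \eqref{good} follows. Also $V_k\to V$ pointwise.

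Now let $w_k\rightharpoonup w$ in $H^1_{\loc}$, with $V_kw_k^2$ bounded in $L^1_{\loc}$. Then $Vw^2\in L^1_{\loc}$ by Fatou's lemma, and $V_k^{1/2}w_k\rightharpoonup V^{1/2}w$ on $\{V<\infty\}$. For $\zeta'$ as in \eqref{good}, $V_k^{1/2}\zeta'\to V^{1/2}\zeta'$ strongly. Therefore
\begin{equation}\label{forms}
\q_{V_k}(w_k,\zeta')\to\q_V(w,\zeta').
\end{equation}
With Caccioppoli's inequality, this shows that limits of $V_k$-solutions are $V$-solutions.

For the converse, let $w$ be a $V$-solution. Let $\chi$ be a cutoff equal to $1$ on $B_\rho^+$ and vanishing outside $B_{\rho'}^+$, where $\rho'<R$. Then
$$
\q_V(\chi w,\zeta)=\int(w\nabla\zeta-\zeta\nabla w)\cdot\nabla\chi\,dm=:\mathcal F(\zeta).
$$
Solve $\q_{V_k}(w_k,\cdot)=\mathcal F$ among functions that vanish outside $B_{\rho'}^+$. Each $w_k$ is a $V_k$-solution in $B_\rho^+$, and the energies are bounded. By \eqref{forms} and uniqueness, $w_k\to\chi w$.
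\end{proof}

Suppose that $V$ is homogeneous of degree $-2s$. On the half-sphere, the form $\int y^a|\nabla\varphi|^2+\int_{\partial B_1}V\varphi^2$ has discrete spectrum. We write its eigenvalues as $\sigma(\mu_j)$, with $0\le\mu_0(V)\le\mu_1(V)\le\cdots$, and its eigenfunctions as $\varphi_j$. By separation of variables, the functions $|X|^{\mu_j}\varphi_j$ are $V$-solutions, and every $V$-solution $w$ in $B_1^+$ is an orthogonal series of them. In particular,
\begin{equation}\label{series}
\|w\|_r^2=\sum_jc_j^2r^{2\mu_j}.
\end{equation}
The $\mu_j$ are nondecreasing in $V$. Comparing with $V\equiv\infty$ and $V\equiv0$, we get $\mu_n\le1+2s$ and $\mu_{n+1}\ge2$. Moreover,
\begin{equation}\label{strict}
\mu_n(V)<1+2s\quad\text{if $V$ is bounded on some open set.}
\end{equation}
To see this, take $\varphi\ne0$ in the span of $y^{2s},x_1y^{2s},\dots,x_ny^{2s}$ that is orthogonal to $\varphi_0,\dots,\varphi_{n-1}$. If $\mu_n=1+2s$, its Rayleigh quotient must equal $\sigma(1+2s)$. Then $\varphi=y^{2s}\,x\cdot e$, and it is an eigenfunction. Its trace is zero, so its Neumann datum $2s\,x\cdot e$ vanishes where $V$ is bounded. This is absurd.

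\subsection{All dimensions}
A Borel subset of $\cX$ is \textit{Haar null} if some Borel probability measure gives mass zero to all its translates. This property is stable under countable unions \cite{HSY92}. The idea of counting Jacobi fields of low degree comes from the theory of minimal hypersurfaces, see for instance \cite{LW22}. The density statement in Step 2 is a version, for singular potentials, of the approximation theorems in \cite{DSV17,GSU20}.

\begin{theorem}\label{generic}
Let $n\ge2$, and let $s\le1/2$ or $s+\gamma<1$. The set of $g\in\cX$ with $\Sing(u_g)\ne\emptyset$ is contained in a countable union of closed, nowhere dense, Haar null sets. For every other $g$, the set $\Gamma(u_g)$ is empty or an embedded $C^{1,\alpha}$ hypersurface, and it is the common boundary of the two phases in $B_1$.
\end{theorem}

\begin{proof}
The last assertion follows from Theorem \ref{reg}. Let $\Sigma$ be the set of pairs $(g,x)$ with $g\ne0$ and $x\in\Sing(u_g)$.

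\medskip
\textsc{Step 1.} \textit{$\Sigma$ is a countable union of sets $\Sigma'$, for each of which there are $\mu,r_1>0$ with the following properties.}
\begin{enumerate}[\rm(A)]
\item \textit{If $(g,x),(g',x')\in\Sigma'$, then $w:=U_g(x+\cdot)-U_{g'}(x'+\cdot)$ satisfies $\|w\|_{r/2}\le2^{-\mu}\|w\|_r$ for all $r\le r_1$.}
\item \textit{If $(g,x)\in\Sigma'$, then for some $r\le r_1$ there is an $(n+1)$-dimensional space of $f[u_g,u_g](x+\cdot)$-solutions in $B_{2r}^+$ whose nonzero elements satisfy $\|w\|_{r/2}>2^{-\mu}\|w\|_r$.}
\end{enumerate}

Fix an integer $M_0$ and a rational $r_0>0$. Consider only pairs for which $B_{r_0}(x)\subset B_1$ and $(U_g,x,r_0)$ is $M_0$-admissible. Let $\eta=\eta(M_0,r_0)\in(0,r_0/4)$ be chosen below, and let $r_1\le\eta$ be rational. We define two sets $\Sigma'$, by the conditions
\begin{enumerate}[\rm(I)]
\item $h\le\eta$ on $(0,r_1]$, and $h(0+)=0$;
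\item $h\ge1/M_0$ on $(0,r_1]$, and $\int_0^{r_1}\Theta\,\frac{d\rho}\rho\le\eta$.
\end{enumerate}
By Corollary \ref{types} and \eqref{Phi}, these sets cover $\Sigma$ as $M_0,r_0,r_1$ vary. Type (II) requires $\kappa\ge2$, so under our hypotheses it occurs only if $s\le1/2$.

We first identify the limiting potentials. Let $(g_k,x_k)$ and $(g_k',x_k')$ satisfy the same one of these conditions on $(0,r_k]$, with $\eta_k\to0$ and $r_k\to0$. Label them so that $c_k:=h(x_k',r_k)/h(x_k,r_k)\le1$. Their difference, rescaled by $r_k$, is a $V_k$-solution with
$$
V_k=\lambda_kf[\tilde u_k,c_k\tilde u_k'].
$$
In type (I), $V_k\to V\equiv\infty$, and we set $\mu:=2s+3/2$.

In type (II) we pass to a subsequence with $c_k\to c$. The two limits are homogeneous, and $\lambda\le M_0$. Off $\{u_\infty=0\}$ we have, locally uniformly,
$$
V_k\to V:=\lambda f[u_\infty,cu_\infty'].
$$
If $\lambda=0$, then $V=0$ and $u_\infty$ is a nonzero polynomial. If $\lambda>0$, both limits have degree $\kappa$, so $V$ has degree $-2s$, and Theorem \ref{size} applies to a multiple of $U_\infty$. In both cases Lemma \ref{stab}(b) applies.

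The homogeneous solutions of $\PP\lambda$ with $\lambda\le M_0$, degree at most $M$ and $H(1)=1$ form a compact family by Lemma \ref{basic}. Their traces are nonzero by (F3). So $|u_\infty|\ge c_*$ on some cap of $\partial B_1$ of radius $c_*$, where $c_*=c_*(M_0)>0$, and $V\le C_*(M_0)$ on this cap. Let $V^*$ be the homogeneous potential equal to $C_*$ on such a cap and to $\infty$ on the rest of $\partial B_1$. By \eqref{strict}, $\mu_n(V^*)<2$. We fix $\mu\in(\mu_n(V^*),2)$, which does not depend on the sequences.

In both types, then, $V_k\to V$ without concentration in every ball, $V$ is homogeneous of degree $-2s$, and
\begin{equation}\label{gap}
\mu_n(V)<\mu<\mu_{n+1}(V).
\end{equation}

We now choose $\eta$ so small that, for $w$ as in (A) and $r\le r_1$,
\begin{equation}\label{three}
\|w\|_{r/2}>2^{-\mu}\|w\|_r\quad\text{implies}\quad\|w\|_{r/4}>2^{-\mu}\|w\|_{r/2}.
\end{equation}
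If this were impossible, Lemma \ref{stab} would give a $V$-solution $w$ with $\|w\|_{1/2}=1$, $\|w\|_1\le2^\mu$ and $\|w\|_{1/4}\le2^{-\mu}$. By \eqref{series},
$$
\sum_jc_j^2\big(2^{-\mu}-2^{\mu-2\mu_j}\big)^2=4^{-\mu}\|w\|_1^2+4^\mu\|w\|_{1/4}^2-2\|w\|_{1/2}^2\le0 .
$$
By \eqref{gap} this forces $w=0$, a contradiction.

If (A) failed at some $r$, then \eqref{three} would give $\|w\|_{2^{-j}r}\ge c2^{-j\mu}$ for all $j$, with $c>0$. But $\liminf I>\mu$ at both points by Corollary \ref{types}, so $\|w\|_\rho=o(\rho^\mu)$. This proves (A).

For (B), take both sequences of pairs equal to $(g,x)$, and let $r_k\to0$. By \eqref{gap}, the form $\|w\|_{1/2}^2-4^{-\mu}\|w\|_1^2$ is positive definite on the span of $|X|^{\mu_j}\varphi_j$, $0\le j\le n$. By Lemma \ref{stab}, these $n+1$ functions are limits of $V_k$-solutions in $B_2^+$. So (B) holds with $r=r_k$ for large $k$.

\medskip
\textsc{Step 2.} \textit{Linearization.} Fix $g\ne0$, and let $V:=f[u_g,u_g]$ in $B_1$. Let $\mathcal D_V$ consist of the functions in the homogeneous space $\dot H^1(\R^{n+1}_+)$ with zero trace outside $B_1$ and finite $\q_V$. Those with bounded support and with trace compactly supported in $B_1$ are dense. This is standard for $V=0$. In general, approximate $\zeta\ge0$ in $\mathcal D_0$ by such functions $\zeta_j$, and take $\min\{\zeta,(\zeta_j)_+\}$.

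For $\phi\in C_c^\infty(\R^n\setminus\overline{B_1})$, let $\tilde\phi$ be a smooth extension with compact support disjoint from $\overline{B_1^+}$. Let $\mathcal L\phi$ be the unique element of $\tilde\phi+\mathcal D_V$ that is $\q_V$-orthogonal to $\mathcal D_V$. If $g_k\to g$ and $0\ne t_k\to0$, then
\begin{equation}\label{lin}
w_k:=\frac{U_{g_k+t_k\phi}-U_{g_k}}{t_k}\longrightarrow\mathcal L\phi\quad\text{in }L^2_{\loc}.
\end{equation}
Indeed, the trace of $w_k-\tilde\phi$ is continuous, vanishes outside $B_1$ and has bounded fractional Laplacian in $B_1$, so it lies in $H^s$. Hence $w_k$ solves the problem that defines $\mathcal L\phi$, with $V_k:=f[u_{g_k+t_k\phi},u_{g_k}]$ in place of $V$. Its energy is at most that of $\tilde\phi$. We have $V_k\to V$ without concentration, by Lemma \ref{stab}(b) and Theorem \ref{size} if $s\le1/2$, and by Lemma \ref{stab}(c) otherwise. Now \eqref{forms} and uniqueness give \eqref{lin}.

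Next, let $B_{2r}(x)\Subset B_1$. We claim that every $V$-solution $w$ in $B_{2r}^+(x)$ is a limit in $L^2(B_r^+(x))$ of functions $\mathcal L\phi$. Let $\psi\in L^2(B_r^+(x))$ be orthogonal to all $\mathcal L\phi$. Let $v\in\mathcal D_V$ solve $\q_V(v,\zeta)=\int\psi\zeta\,dm$ for all $\zeta\in\mathcal D_V$. Then
$$
0=\int\psi\,(\mathcal L\phi-\tilde\phi)\,dm=\q_V(v,\mathcal L\phi-\tilde\phi)=-\q_V(v,\tilde\phi).
$$
So $v$ has zero trace and zero Neumann datum outside $\overline{B_1}$. By (F3) and analyticity, $v=0$ outside $B_r^+(x)$. With a cutoff $\chi$ equal to $1$ near $\overline{B_r^+(x)}$, we get
$$
\int\psi w\,dm=\q_V(v,\chi w)=\q_V(w,v)=0,
$$
which proves the claim.

\medskip
\textsc{Step 3.} \textit{Transversality.} Fix $\Sigma'$ and $(g_0,x_0)\in\Sigma'$, and let $\mathcal L$ be the operator of Step 2 for $g_0$. By (B) and Step 2, there are $r\le r_1$ and an $(n+1)$-dimensional space $\cE\subset C_c^\infty(\R^n\setminus\overline{B_1})$ such that
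\begin{equation}\label{unstable}
\|\mathcal L\phi(x_0+\cdot)\|_{r/2}>2^{-\mu}\|\mathcal L\phi(x_0+\cdot)\|_r\quad\text{for all }\phi\in\cE\setminus\{0\}.
\end{equation}
Let $\Pi$ be a bounded projection of $\cX$ onto $\cE$, and $\Pi':=1-\Pi$. We claim that there are a neighborhood $\mathcal O$ of $(g_0,x_0)$ and a constant $C$ such that
\begin{equation}\label{graph}
\|\Pi(g-g')\|\le C\big(\|\Pi'(g-g')\|+|x-x'|\big)
\end{equation}
for all $(g,x),(g',x')\in\Sigma'\cap\mathcal O$. Otherwise there are pairs in $\Sigma'$ tending to $(g_0,x_0)$, numbers $t_k\downarrow0$ and a unit vector $\phi\in\cE$ with
$$
g_k-g_k'=t_k\phi+o(t_k),\qquad|x_k-x_k'|=o(t_k).
$$
By \eqref{lip}, the Lipschitz bound of Lemma \ref{basic}, and \eqref{lin},
$$
t_k^{-1}\big(U_{g_k}(x_k+\cdot)-U_{g_k'}(x_k'+\cdot)\big)\to\mathcal L\phi(x_0+\cdot)\quad\text{in }L^2(B_r^+).
$$
Then (A) contradicts \eqref{unstable}, and \eqref{graph} is proved.

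By \eqref{graph} and McShane's extension theorem, there is a Lipschitz map $\Psi:\ker\Pi\times\overline{B_1}\to\cE$ with $\Pi g=\Psi(\Pi'g,x)$ on $\Sigma'\cap\mathcal O$. So the projection of $\Sigma'\cap\mathcal O$ to $\cX$ lies in
$$
\mathcal B:=\big\{g\in\cX:\ \Pi g\in\Psi\big(\Pi'g,\overline{B_1}\big)\big\}.
$$
This set is closed, because $\overline{B_1}$ is compact. It meets each translate of the $(n+1)$-dimensional space $\cE$ in a Lipschitz image of an $n$-dimensional ball, hence in a Lebesgue null set. Therefore $\mathcal B$ is nowhere dense and Haar null. By separability, countably many sets $\mathcal O$ cover $\Sigma'$. Adding the set $\{0\}$ completes the proof.
\end{proof}

\begin{remark}
We do not know whether Theorem \ref{generic} holds when both $s>1/2$ and $s+\gamma\ge1$. In that range, which contains the case $s>1-\gamma/2$ of \cite{PTU25}, our generic result is Theorem \ref{ae}. There singular points of type (II) are not excluded, hypersurfaces have positive capacity, and comparison no longer gives the gap \eqref{gap}. All our proofs rely on the extension, so they do not cover the fully nonlinear operators of \cite[Section 6]{PTU25}.
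\end{remark}

\end{document}
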